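# Weak-Coupling Phase Diagram and Locked Gap Nodes with $p$-orbital Atomic Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** I obtain analytically the weak-coupling phase diagram of repulsive $p$-orbital fermions on a square lattice with small transverse tunneling. The solution holds at every filling other than one half and for arbitrary ratios of the inter-orbital density and spin couplings to the repulsion. It gives the critical tunneling at which density waves yield to superconductivity, the exponents of the transition temperatures, and the full spectrum of unconventional pairing channels. The system superconducts whenever it forms no density wave. The gap is a single harmonic of the momentum along the Fermi surface, so its nodes are locked, and the atomic density changes their number in jumps. Contact interactions produce states with two, four, six and eight nodes per Fermi sheet. Far from the density waves they produce a singlet–triplet transition at the Fermi momentum given by $\sin k_f=\pi/4$.

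*Introduction.—* Optical lattices now realize the Fermi Hubbard model at temperatures low enough for extended antiferromagnetic correlations [1]. Degenerate fermions have also been prepared in excited bands [2], where the orbital degree of freedom allows new forms of order [3]. On a square lattice the $p_x$ and $p_y$ orbitals form two crossed arrays of chains, whose Fermi surfaces are nested at any filling [4].

Li [5] derived renormalization group (RG) equations for this cross-dimensional system and identified its density wave (DW) states. His numerical functional RG, at one filling and one set of interactions, showed that transverse tunneling produces a singlet superconductor. He placed its nodes near $\pm k_f$ and $\pi\pm k_f$. Related crossed bands have been studied for Sr$_2$RuO$_4$ [6–8], and recently by random phase and functional RG calculations in other settings [9,10].

For a single array of chains, Kohn–Luttinger pairing [11] next to a spin density wave (SDW) is well established [12], and the flow has been solved numerically with adjustable interchain interactions [13]. The closest analytic result is due to Scaffidi [14]. He diagonalized the second-order pairing kernel of one orbital, sending the interaction to zero before the transverse tunneling, and proved the singlet–triplet degeneracy observed in Refs. [6,15]. That order of limits excludes the density waves, and he left the effect of inter-orbital interactions open.

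In this work I solve the two-orbital problem in a joint limit that contains both the density waves and the superconductor. The main results are the critical tunneling, Eq. (6), and the pairing spectrum, Eq. (8). The key process is a Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction between parallel chains, carried by the chains of the other orbital. One-dimensional spin fluctuations amplify it, and it selects the distance between the two chains that share a Cooper pair.

*Model.—* I use the Hamiltonian of Ref. [5]. After the gauge change $c_{\nu,\mathbf r}\to(-1)^{r_\nu}c_{\nu,\mathbf r}$, the $p_x$ band is $\epsilon_x=-2t\cos k_x-2t_\perp\cos k_y$, and the $p_y$ band follows by $x\leftrightarrow y$. The interaction is unchanged,

$$
H_{\rm int}=\sum_{\mathbf r}\Big[U\sum_\nu n_{\nu\uparrow}n_{\nu\downarrow}+U'n_xn_y+J\,\mathbf S_x\!\cdot\mathbf S_y+J'\big(c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{y\downarrow}c_{y\uparrow}+{\rm h.c.}\big)\Big],\tag{1}
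$$

with $\mathbf S_\nu=c_\nu^\dagger\boldsymbol\sigma c_\nu$ and $U>|J'|$. The filling is $k_f/\pi$, where $0<k_f<\pi$ and $k_f\neq\pi/2$. The Fermi velocity is $v=2t\sin k_f$. Each orbital has two open Fermi sheets, labeled $\chi=\pm$, and $k$ denotes the momentum along a sheet.

The dimensionless parameters are

$$
u=\frac{U}{\pi v},\qquad \xi=u\ln\frac{t}{t_\perp},\qquad w_C=\frac{U'}{U},\qquad w_S=\frac JU .\tag{2}
$$

A contact interaction in harmonic wells gives $w_C=-w_S=1/6$ and $J'=U/3$.

I take $u\to0$ and $t_\perp/t\to0$ at fixed $\xi$, filling and interaction ratios. The cross-dimensional limit is $\xi=\infty$, and the order of limits of Ref. [14] corresponds to $\xi=0$. The results are asymptotically exact in the sense of the perturbative RG [16,17]; they are not a constructive proof of long-range order. As in Ref. [5], $T_c$ is the scale at which a vertex diverges. Derivations and error estimates are given in the Supplementary Information.

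*Cross-dimensional limit.—* Let $\Lambda$ be the running energy and $s=u\ln(t/\Lambda)$. The charge and spin couplings of one chain are $U\gamma_C$ and $U\gamma_S$, with [18]

$$
\gamma_C(s)=\frac{s-2}{2(1+s)},\qquad \gamma_S(s)=\frac{s+2}{2(1+s)} .
$$

Its $2k_f$ responses are governed by $Z_a=\exp\int_0^s\gamma_a$, that is,

$$
Z_C=\frac{e^{s/2}}{(1+s)^{3/2}},\qquad Z_S=e^{s/2}\sqrt{1+s},\qquad I_a(s)=\int_0^sZ_a(s')\,ds' .\tag{3}
$$

The coupled flow of the two orbitals can be integrated for any $w_a$. The channel $a=C,S$ at wavevector $(2k_f,2k_f)$ diverges at $s=\xi_a$, where

$$
|w_a|\,I_a(\xi_a)=1,\qquad \xi_*\equiv\min(\xi_C,\xi_S).\tag{4}
$$

This has the form of an interchain mean-field criterion [19]. The two orbitals are modulated in phase for $w_a<0$ and out of phase for $w_a>0$. In the charge channel these cases are the charge and orbital density waves. For small $|w_a|$, Eq. (4) gives the power law $T_c\propto|w_a|^{2/u}$ of Ref. [5], up to logarithms of $w_a$.

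*Transverse tunneling and nodal superconducting states.—* Tunneling stops the flow at $(2k_f,2k_f)$ when $\Lambda\sim t_\perp$. Nesting at $(2k_f,\pi)$ survives down to $t_\perp^2/t$, and I treat that interval by two-cutoff scaling [20]. The phase diagram is

$$
\ln\frac t{T_c}\simeq
\begin{cases}
\dfrac{\xi_*}{u}, & \xi>\xi_*: & (2k_f,2k_f)\text{ DW},\\[2mm]
\dfrac1u\Big[\xi+\dfrac{4(1+\xi)}{2+\xi}\Big], & 1+\sqrt5<\xi<\xi_*: & (2k_f,\pi)\text{ SDW},\\[2mm]
\dfrac{4}{u^2E_{\max}}, & \xi<\xi_c: & \text{superconductor}.
\end{cases}\tag{5}
$$

Here $E_{\max}$ is the largest of the pairing strengths defined below. Superconductivity sets in above the tunneling $t_\perp^{\,c}$ given by

$$
u\ln\frac{t}{t_\perp^{\,c}}\simeq\xi_c=\min\big(\xi_C,\ \xi_S,\ 1+\sqrt5\big).\tag{6}
$$

In the intermediate SDW the $p_y$ orbital orders at $(\pi,2k_f)$. This phase exists only for weak inter-orbital coupling, $|w_S|\lesssim0.07$ and $|w_C|\lesssim0.5$. For contact interactions it is absent, and $\xi_c=\xi_S\approx2.20$.

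The unconventional pairing eigenfunctions on each orbital fall into four families, with $n=1,2,\dots$

| Spin | Gap function | $\zeta$ | $\eta$ |
|---|---|---|---|
| singlet | $\cos nk$ | $-3$ | $+1$ |
| singlet | $\chi\sin nk$ | $-3$ | $-1$ |
| triplet | $\sin nk$ | $1$ | $+1$ |
| triplet | $\chi\cos nk$ | $1$ | $-1$ |

The number $\zeta$ is the eigenvalue of $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, and $\eta$ is the parity under $\chi\to-\chi$. The two atoms of a pair sit on chains $n$ lattice spacings apart. Define the range function

$$
R_n=8\sin k_f\Big[\frac\pi4-\sum_{j=1}^n\frac{\sin(2j-1)k_f}{2j-1}\Big].\tag{7}
$$

The dimensionless Cooper eigenvalues are $\lambda=-\tfrac14u^2[E_{n\zeta\eta}+o(1)]$, with

$$
\boxed{\;E_{n\zeta\eta}=\eta\,\frac{(-1)^n}{4n}\big(\gamma_C^2+\zeta\gamma_S^2\big)+R_n\Big[w_C^2(1+\eta Z_C)+\zeta w_S^2(1+\eta Z_S)\Big].\;}\tag{8}
$$

The functions $\gamma_a$ and $Z_a$ are evaluated at $s=\xi$. The first term comes from fluctuations within the orbital, and the second from the other orbital. The pair hopping $J'$ drops out. Setting $\xi=w_C=w_S=0$ reproduces the eigenvalues $-U^2/[2n(2\pi v)^2]$ and the eigenfunctions of Ref. [14]. Equation (8) has three consequences.

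First, an attractive channel always exists. For $\xi<\xi_c$,

$$
E_{\max}\ \ge\ \frac{4+\xi^2}{24(1+\xi)^2Z_S(\xi)}>0 .\tag{9}
$$

The bound is independent of the filling and of $U'$, $J$ and $J'$. There is therefore no stable normal phase in Eq. (5).

Second, the degeneracy of Ref. [14] is lifted. For decoupled orbitals, the singlet $\cos k$ exceeds the triplet $\chi\cos k$ by $\xi/(1+\xi)^2$. For coupled orbitals at $\xi=0$,

$$
E_{\cos k}-E_{\chi\cos k}=16\,(3w_S^2-w_C^2)\,\sin k_f\Big(\sin k_f-\frac\pi4\Big).\tag{10}
$$

The two levels cross at $\sin k_f=\pi/4$, independently of the couplings. Below half filling this is $1.15$ $p$-band atoms per site. For contact interactions at $\xi=0$, one of these two states leads at every filling. The superconductor is then a singlet for $\sin k_f>\pi/4$ and a triplet for $\sin k_f<\pi/4$.

Third, the nodes are locked. Away from level crossings, each sheet carries $2n$ nodes, located at

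$$
k_{\rm node}=\frac{(2j+1)\pi}{2n}\ \ \text{(cosine states)},\qquad k_{\rm node}=\frac{j\pi}{n}\ \ \text{(sine states)}.\tag{11}
$$

The density decides which harmonic wins, but does not move the nodes within a phase. Higher harmonics become competitive near the DW boundary, where $Z_S$ is large. For contact interactions at $\xi=2$, Eq. (8) gives the following leading states, all singlets.

| Filling $k_f/\pi$ | Gap | Nodes per sheet | $E_{\max}$ | Next largest $E$ |
|---|---|---|---|---|
| $1/3$ | $\cos k$ | 2 | 0.58 | 0.16 |
| $1/4$ | $\chi\sin4k$ | 8 | 0.24 | 0.22 |
| $1/6$ | $\cos3k$ | 6 | 0.37 | 0.16 |
| $1/10$ | $\chi\sin2k$ | 4 | 0.33 | 0.22 |

The node set $\{\pm k_f,\pi\pm k_f\}$ of Ref. [5] agrees with Eq. (11) only for $\cos2k$ at filling $1/4$ or $3/4$. That state does lead there for suitable couplings, for example $J=U/4$, $U'=0$ and $\xi=3/2$. At the filling used in Ref. [5], $k_f=\pi/3$, one has $R_1=R_2$, so $\cos2k$ is always weaker than $\cos k$. The numerical work in Ref. [5] has $U=2t$ and $t_\perp=0.32t$, outside the present limit, and is not contradicted. However, nodes that follow $k_f$ are not a general property of the model.

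*Experimental signatures of the locked nodes.—* In a mean-field description with gap magnitude $\Delta_0|\cos nk|$ or $\Delta_0|\sin nk|$, the density of states for $|\omega|<\Delta_0$ is

$$
\frac{\rho(\omega)}{\rho_0}={\rm Re}\int\frac{dk}{2\pi}\frac{|\omega|}{\sqrt{\omega^2-\Delta_0^2\cos^2nk}}=\frac{2|\omega|}{\pi\Delta_0}\,\mathrm K\!\Big(\frac{|\omega|}{\Delta_0}\Big).\tag{12}
$$

Here $\rho_0$ is the normal-state value and $\mathrm K$ is the complete elliptic integral, as a function of its modulus. The result does not depend on $n$, so the states must be distinguished with momentum resolution. Radio-frequency spectroscopy would show $2n$ equally spaced zero-energy peaks on each sheet. Their positions along the sheet would stay fixed over a range of densities and then jump. The temperatures in the controlled regime are too low for present experiments, and I have not shown that this pattern survives at intermediate coupling.

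*Conclusion.—* The competition between density waves and pairing of $p$-orbital fermions has an analytic solution at weak coupling and small $t_\perp$. Each orbital mediates pairing between distant chains of the other, which gives a sequence of superconductors with locked nodes. The leading order does not fix the prefactor of $T_c$, the relative phase of the two orbital condensates, or the behavior in the immediate vicinity of phase boundaries.

# Supplementary Information

## S-1. Flow equation and power counting

It suffices to follow the $p_x$ orbital. Write $\ell=\ln(t/\Lambda)$ and $\ell_\perp=\ln(t/t_\perp)$. Let $\psi_{\pm,j}$ be the right and left movers on chain $j$, with dispersion $v(\chi k_x-k_f)-2t_\perp\cos k$.

The vertex $V$ between a right and a left mover is an operator on the product of their chain and spin spaces. Its one-loop flow [5,13] is

$$
2\pi v\,\partial_\ell V=-VB_{\rm pp}V+\big(V^{T}B_{\rm ph}V^{T}\big)^{T}+(p_y\text{ loops}),\qquad B=\frac{2\Lambda}{2\Lambda+|A|}.\tag{S1}
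$$

The transposition $T$ acts on the left mover only. The factor $B$ comes from differentiating the loop $(2\pi v)^{-1}\ln[{\rm const}/(2\Lambda+|A|)]$, where $A$ is the energy mismatch of the two internal lines. With external legs on the Fermi surface,

$$
A_{\rm ph}=4t_\perp\cos\frac q2\,(\cos p_0-\cos p),\qquad A_{\rm pp}=4t_\perp\sin\frac K2\,(\sin p-\sin p_0).\tag{S2}
$$

Here $q$ is the transverse momentum of the particle-hole pair, and $K$ that of the particle pair. The loop momentum is $p$, and $p_0$ is its value on the external legs.

The other loops behave as follows.

- A static particle-hole loop within one sheet equals $1/2\pi v$ at any transfer. Such loops, and the nonlogarithmic high-energy parts of the $p_x$ loops, only add a momentum-independent term of order $Uu$ to $V$.
- A loop with one $p_x$ and one $p_y$ line has the form $\int d\epsilon_xd\epsilon_y/(|\epsilon_x|+|\epsilon_y|)$, because the sheets cross at right angles. It has no logarithm, so mixed-orbital pairs cause no instability.
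- A loop with two $p_y$ lines contributes to the flow only near $K=0$, or near a transverse transfer $\pm2k_f$, in a window of width $\Lambda/v$.

**Leading order.** For $\Lambda\gg t_\perp$ one has $B=1$, and at generic momenta $V$ equals the intrachain vertex $V_0=g_2-g_1P$. The operator $P$ exchanges the two spins. Using $P^2=1$ and $(P^T)^2=2P^T$ in Eq. (S1) gives $\partial_\ell g_1=2\partial_\ell g_2=-g_1^2/\pi v$. Hence

$$
g_1=\frac U{1+s},\qquad g_S\equiv g_2=U\gamma_S,\qquad g_C\equiv g_2-2g_1=U\gamma_C .\tag{S3}
$$

The couplings $g_C$ and $g_S$ are the eigenvalues of $V_0^T$. For $\Lambda\ll t_\perp$, $B$ is small except near $K=0$ and $q=\pi$. I therefore define $V_0$ to be frozen at $s=\xi$.

**The remainder.** Write $V=V_0+\delta V$. Let $d$ be the distance to the nearest special line, namely $K=0$, $q=\pi$, or transfer $\pm2k_f$.

The terms that generate $\delta V$ have size $Uu$ per unit $\ell$. By Eq. (S2) and the list above, they act over an interval of length $O(1+|\ln d|)$. Terms linear in $\delta V$ have rate $O(u)$, so over $\ell=O(1/u)$ they multiply it by a bounded factor. Thus

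$$
\delta V=O\big(Uu\,(1+|\ln d|)\big).\tag{S4}
$$

All powers of $\ln d$ are integrable, so loop integrals across the special lines preserve this order. On the lines themselves $\delta V$ reaches order $U$ and ladders must be summed. These ladders are evaluated below and are finite for $\xi<\xi_c$.

Pairing requires the momentum-dependent part of $V$ at order $Uu$. The following contributions are only $O(Uu^2)$ in mean square.

- Terms quadratic in $\delta V$ have rate $Uu^3$ and act for $\ell=O(1/u)$.
- Replacing $B_{\rm ph}$ by the step $\Theta(\ell_\perp-\ell)$ in the terms $V_0\,\delta V$ changes a rate $Uu^2$ over an interval $O(1+|\ln d|)$.
- Each additional loop costs a factor $u$ in the flow. Higher loops made of $V_0$ alone at $t_\perp=0$ stay on one chain and are momentum independent. Those involving $\delta V$, a $p_y$ loop or $t_\perp/\Lambda$ fall under the preceding two estimates.

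Frequency dependence changes the cutoffs of logarithms by factors of order one, which affects only the prefactor of $T_c$. At fixed density, the self-energy changes $v$, $t_\perp$ and the quasiparticle weight by relative amounts $O(u)$.

## S-2. Density wave transition temperatures

Define $O_b=\psi_-^\dagger\sigma^b\psi_+$. The component $b=0$ belongs to the channel $a=C$, and $b=1,2,3$ belong to $a=S$. The DW couplings $G_a$ are defined by

$$
H=-\tfrac12\sum_{b,q}G_a(q)\,O_b^\dagger(q)O_b(q).\tag{S5}
$$

The vertex $V_0$ corresponds to $G_a=g_a$.

**Wavevector $(2k_f,2k_f)$.** Both orbitals are nested, so $G_a$ is a $2\times2$ matrix in orbital space, with initial off-diagonal element $-2Uw_a$. Write its eigenvalues as $g_a+\delta_\pm$. Then $\delta_\pm(0)=\mp2Uw_a$ for the in-phase and out-of-phase modes.

The particle-hole term in the flow is $G_a^2/2\pi v$. The particle-particle term averages over $q$, so at leading order it is the same as for $g_a$. Subtracting the flow of $g_a$ gives

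$$
\partial_s\delta=\gamma_a\delta+\frac{\delta^2}{2U},\qquad\text{or}\qquad \partial_s\frac{Z_a}{\delta}=-\frac{Z_a}{2U}.\tag{S6}
$$

The solution is

$$
\delta_\pm(s)=\frac{\mp2Uw_aZ_a(s)}{1\pm w_aI_a(s)} .\tag{S7}
$$

Its pole is Eq. (4). Since $\cos k_f\ne0$, Eq. (S2) stops this flow at $s=\xi$. The pole is therefore reached if $\xi>\xi_a$ and avoided if $\xi<\xi_a$.

For $q$ close to $2k_f$, the $p_y$ loop stops earlier, at $s_q=u\ln(1/|q-2k_f|)$. The diagonal element $(\delta_++\delta_-)/2$ then continues under Eq. (S6), which gives

$$
G_a(q)-g_a=\frac{2Uw_a^2\,I_a(s_q)\,Z_a(s)}{1-w_a^2I_a(s_q)I_a(s)},\qquad s_q\le s\le\xi .\tag{S8}
$$

For $\xi<\xi_a$ the denominator is bounded away from zero. The right side is then $2Uw_a^2Z_as_q+O(Us_q^2)$, in agreement with Eq. (S4). In particular, the nonlinear part of the DW peak is $O(Uu^2)$ in mean square.

**Wavevector $(2k_f,\pi)$.** The mismatch $A_{\rm ph}$ in Eq. (S2) vanishes here. Expanding the lattice Fermi surface to the next order gives

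$$
v(|k_x|-k_f)=2t_\perp\cos k-\frac{t_\perp^2\cos k_f}{2t\sin^2k_f}\cos2k+{\rm const}.
$$

The second harmonic spoils nesting below $\Lambda\sim t_\perp^2/t$, that is, beyond $s=2\xi$. Interactions generate no larger term of this kind. Indeed, the linearized theory is invariant under $\psi_{\chi,j}\to(-1)^j\psi^\dagger_{\chi,j}$, which forbids even harmonics, and the operators that break this symmetry are suppressed by $\Lambda/t$.

For $\xi<s<2\xi$ only the particle-hole ladder of this orbital runs, so

$$
G_a(\pi)=\frac{U\gamma_a(\xi)}{1-\frac12\gamma_a(\xi)(s-\xi)} .\tag{S9}
$$

Because $\gamma_S>\gamma_C$, the spin channel diverges first, at $s=\xi+4(1+\xi)/(2+\xi)$. This lies below $2\xi$ precisely when $\xi^2-2\xi-4>0$, or $\xi>1+\sqrt5$. The first two lines of Eq. (5) follow.

## S-3. Spectrum of the pairing interaction

Let $\xi<\xi_c$. The Cooper matrix is $\hat\lambda=V/2\pi v$ at zero total momentum. It acts on the pair amplitude of $\psi_+(k)\psi_-(-k)$ with the measure $dk/2\pi$. The vertex $V_0$ acts only on the harmonic $n=0$.

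Reordering the fermions in Eq. (S5) gives the pair scattering amplitude

$$
\tfrac12\big[G_C(k+k')+\zeta G_S(k+k')\big]P .
$$

Write $G_a(q)=\sum_nG_{a,n}e^{inq}$, with $G_{a,n}=G_{a,-n}$. The kernel $G_a(k+k')$ has eigenvalue $G_{a,n}$ on $\cos nk$ and $-G_{a,n}$ on $\sin nk$. Also $P=-1$ for singlets and $P=1$ for triplets. In all four families, the contribution to the eigenvalue of $V$ is therefore

$$
-\tfrac\eta2\,(G_{C,n}+\zeta G_{S,n}).\tag{S10}
$$

By Sec. S-1, three effects contribute at order $Uu$ for $n\ge1$. They are the particle-hole term quadratic in $V_0$, the $p_y$ loop, and the linearized one-dimensional flow.

**Fluctuations within the orbital.** Insert $V_0$ in the particle-hole term of Eq. (S1). The couplings change only by a relative amount $O(u)$ across the crossover at $\ell_\perp$. To the required order,

$$
\int_0^\infty d\ell\;g_a^2B_{\rm ph}={\rm const}+U^2\gamma_a^2(\xi)\ln\frac{2t_\perp}{|A_{\rm ph}|}.
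$$

For every real $p_0$, $\int\frac{dp}{2\pi}\ln|\cos p-\cos p_0|=-\ln2$. The loop average thus depends only on $q$, as in Ref. [14]. Up to a constant it is proportional to

$$
-\ln\Big|2\cos\frac q2\Big|=\sum_{n\ge1}\frac{(-1)^n}{n}\cos nq .
$$

This gives

$$
G^{(1)}_{a,n}=\frac{U^2\gamma_a^2(\xi)}{\pi v}\,\frac{(-1)^n}{4n}.\tag{S11}
$$

**Interaction carried by the other orbital.** For $t_\perp/t\to0$, the $p_y$ particle-hole loop is the Lindhard function of one chain. Per spin, it is

$$
\Pi(q)=2\,{\rm P}\!\!\int_{-k_f}^{k_f}\frac{dp}{2\pi}\frac{1}{4t\sin\frac q2\,\sin(p+\frac q2)}=\frac{1}{4\pi t\sin\frac q2}\ln\left|\frac{\sin\frac q2+\sin k_f}{\sin\frac q2-\sin k_f}\right| .
$$

Its Fourier coefficients follow from the identities

$$
\ln\left|\frac{\sin\theta+\sin k_f}{\sin\theta-\sin k_f}\right|=4\sum_{j\ge1}\frac{\sin(2j-1)\theta\,\sin(2j-1)k_f}{2j-1},\qquad \frac{\sin(2j-1)\theta}{\sin\theta}=\sum_{|n|<j}e^{2in\theta}.
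$$

Setting $\theta=q/2$ and using $\sum_{j\ge1}\sin[(2j-1)k_f]/(2j-1)=\pi/4$, one finds

$$
\Pi_n=\frac1{\pi t}\sum_{j>|n|}\frac{\sin(2j-1)k_f}{2j-1}=\frac{R_{|n|}}{4\pi v}.\tag{S12}
$$

This is the lattice version of the one-dimensional RKKY range function [21].

Each density $c_y^\dagger\sigma^bc_y$ has susceptibility $2\Pi$. Second-order perturbation theory in $U'$ and $J$ then gives

$$
H_{\rm ind}=-U^2\sum_{m,i,j,b}w_a^2\,\Pi_{i-j}\,S^b_{m,i}S^b_{m,j},
$$

where $S^b_{m,j}=c_x^\dagger\sigma^bc_x$ at site $m$ of chain $j$. With $\mathcal J^b_\pm=\psi_\pm^\dagger\sigma^b\psi_\pm$, the part that couples right and left movers is

$$
-2U^2\sum_{m,i,j,b}w_a^2\,\Pi_{i-j}\Big[\mathcal J^b_{+,i}\mathcal J^b_{-,j}+O^\dagger_{b,i}O_{b,j}\Big].\tag{S13}
$$

The shell at energy $\Lambda$ contributes only in a momentum window of width $\Lambda/v$. In mean square, Eq. (S13) is therefore generated at $\ell=O(1)$, and it serves as an initial condition at $s=0$.

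The remaining second-order term is proportional to $J'^2$. It moves a pair from one chain to another and acts only on $n=0$.

**Amplification by the one-dimensional flow.** At $t_\perp=0$ the fermion parity of each chain is conserved. The only interchain vertices are then the forward and backward terms of Eq. (S13), and the pair hopping just mentioned. Linearize Eq. (S1) about $V_0$ with $B=1$, noting that $V_0$ and $V_0^T$ act only when both lines are on the same chain.

- The forward term with $i\ne j$ has its two lines on different chains, before and after transposition. It does not flow.
- The backward term exchanges the chains of the two particles, so it has no particle-particle product with $V_0$. After transposition it moves a particle-hole pair from chain $j$ to chain $i$. Hence $\partial_\ell G_{a,n}=g_aG_{a,n}/\pi v$, and it acquires the factor $Z_a(\xi)$.
- The pair hopping stays in the sector $n=0$.

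The backward term is thus

$$
G^{(2)}_{a,n}=4U^2w_a^2Z_a\Pi_n=\frac{U^2}{\pi v}\,w_a^2Z_aR_n .\tag{S14}
$$

The forward term is diagonal in the chain separation. It contributes $-(U^2/2\pi v)R_n(w_C^2+\zeta w_S^2)$ to the eigenvalue of $V$.

Insert $G^{(1)}+G^{(2)}$ in Eq. (S10), add the forward term, and divide by $2\pi v$. The result is $\lambda=-u^2E/4$, with $E$ given by Eq. (8).

**The sector $n=0$ is repulsive.** The triplet amplitude is $g_2-g_1=Us/[2(1+s)]$, which is positive for $s>0$. The two singlet amplitudes, even and odd under exchange of the orbitals, start from $\Gamma_\pm=2(U\pm J')>0$. For $s<\xi$ they obey

$$
2\pi v\,\partial_\ell\Gamma_\pm=-\Gamma_\pm^2+(g_1+g_2)^2-3g_1^2 .\tag{S15}
$$

Since $g_2\ge g_1>0$, the right side is positive at $\Gamma_\pm=0$, so neither amplitude changes sign. For $s>\xi$ all three amplitudes follow the pure Cooper ladder and stay positive.

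For $\xi>0$ this block of $\hat\lambda$ is of order $u$. For $\xi=0$ it is at least of order $u^2\ell_\perp\gg u^2$. Its coupling to the harmonics $n\ge1$ is at most $O(u^2)$, by Eq. (S4), and so shifts their eigenvalues by $o(u^2)$.

**Transition temperature.** The omitted part of $\hat\lambda$ in the sector $n\ge1$ is $o(u^2)$ in mean square, and hence in operator norm. The error in Eq. (8) is therefore uniform in $n$. When the leading level is isolated, apart from its spin and orbital degeneracy, its eigenfunction converges to the stated harmonic.

Below $t_\perp^2/t$ the flow reduces to $\partial_\ell\hat\lambda=-\hat\lambda^2$. The most negative eigenvalue diverges after an interval $4/(u^2E_{\max})$. This dominates the preceding interval of length $O(1/u)$, and gives the last line of Eq. (5).

## S-4. Leading pairing channel

**A bound on $R_n$.** The sums

$$
\sum_{j=n+1}^N\sin(2j-1)k_f=\frac{\cos2nk_f-\cos2Nk_f}{2\sin k_f}
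$$

are bounded in magnitude by $1/\sin k_f$. Summation by parts in Eq. (S12) gives

$$
|R_n|\le\frac8{2n+1}.\tag{S16}
$$

Thus $E_{n\zeta\eta}=O(1/n)$, and finding the leading state requires only a finite comparison.

**Proof of Eq. (9).** I first show that $R_n\ge0$ for some $n\le3$. Since $R_n$ is invariant under $k_f\to\pi-k_f$, take $k_f<\pi/2$. The function $r_n=R_n/(8\sin k_f)$ satisfies

$$
\frac{dr_n}{dk_f}=-\frac{\sin2nk_f}{2\sin k_f}.
$$

Let $k_0=\arcsin(\pi/4)$.

- On $(0,k_0]$ one has $r_1\ge0$.
- On $[k_0,2\pi/5]$, $r_3$ rises until $\pi/3$ and then falls. Its endpoint values, $0.057$ and $0.030$, are both positive.
- On $[2\pi/5,\pi/2)$, $r_2$ increases from the value $0.030$.

Choose such an $n$ and define

$$
F=R_n(w_C^2+w_S^2),\qquad \tilde F=R_n(w_C^2Z_C+w_S^2Z_S),\qquad D=\frac{\gamma_C^2+\gamma_S^2}{4n}=\frac{4+\xi^2}{8n(1+\xi)^2}.
$$

Since $Z_C\le Z_S$, one has $0\le\tilde F\le Z_SF$. Also $Z_S\ge1$. The stronger of the two triplets therefore has

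$$
\max_\eta E_{n,1,\eta}=F+\big|\tilde F+(-1)^nD\big|\ \ge\ \frac{\tilde F+|\tilde F+(-1)^nD|}{Z_S}\ \ge\ \frac D{Z_S}.
$$

Equation (9) follows from $n\le3$.

**The case $\xi=0$.** Here $\gamma_a^2=Z_a=1$. The triplet $\chi\cos k$ has $E=\frac12$, and the singlet $\cos k$ has $E=\frac12+2(w_C^2-3w_S^2)R_1$. Their difference is Eq. (10).

Let $\beta=2\max(|w_C^2-3w_S^2|,\ w_C^2+w_S^2)$. By Eq. (S16), the other two states with $n=1$ have $E\le-\frac12+\frac83\beta$. All states with $n\ge2$ have $E\le\frac14+\frac85\beta$. Both bounds are below $\frac12$ when $\beta<5/32$. Contact interactions have $\beta=1/9$, so either $\cos k$ or $\chi\cos k$ leads.

**Contact interactions at $\xi=2$.** The function $Z_S$ is convex, so $I_C(2)<I_S(2)\le1+e\sqrt3<6$. This point therefore lies in the superconducting region. With $\gamma_C=0$, $\gamma_S=2/3$, $Z_S=e\sqrt3$ and $Z_C=Z_S/9$, Eq. (8) becomes

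$$
\begin{aligned}
E_{\cos nk}&=-\frac{(-1)^n}{3n}-0.4334R_n, & E_{\chi\sin nk}&=\frac{(-1)^n}{3n}+0.3223R_n,\\
E_{\sin nk}&=\frac{(-1)^n}{9n}+0.2009R_n, & E_{\chi\cos nk}&=-\frac{(-1)^n}{9n}-0.0898R_n .
\end{aligned}
$$

By Eq. (S16), every state with $n\ge9$ has $E<0.22$. For $n\le8$, the finite sum in Eq. (7) gives

| $k_f/\pi$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ | $R_6$ | $R_7$ | $R_8$ |
|---|---|---|---|---|---|---|---|---|
| $1/3$ | −0.559 | −0.559 | 0.641 | −0.216 | −0.216 | 0.330 | −0.132 | −0.132 |
| $1/4$ | 0.443 | −0.890 | −0.090 | 0.481 | 0.037 | −0.327 | −0.019 | 0.247 |
| $1/6$ | 1.142 | −0.192 | −0.592 | −0.306 | 0.138 | 0.320 | 0.166 | −0.100 |
| $1/10$ | 1.178 | 0.511 | 0.017 | −0.269 | −0.354 | −0.285 | −0.131 | 0.034 |

Substitution gives the leading states listed in the main text.

**The example $w_S=1/4$, $w_C=0$, $\xi=3/2$, $k_f=\pi/4$.** Convexity gives $I_S(3/2)<3.3<4$, so this point is also superconducting. The singlet $\cos2k$ has $E=0.54$. The other states with $n\le2$ have $E<0.1$. For $n\ge3$, the table and Eq. (S16) give $E\le0.365/n+0.816|R_n|<0.49$. The leading state is therefore $\cos2k$.
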